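\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\title{A short proof of the Karabash--Kostenko condition
for indefinite Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karabash and Kostenko proved that if an indefinite Sturm--Liouville
operator is similar to a self-adjoint one, then the ratios
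$\im M_\pm/(M_+-M_-)$ of its Weyl--Titchmarsh coefficients are bounded
off the real axis. We prove this theorem without resolvents, by
evaluating one quadratic form on one explicit function. The bound
obtained is the condition number of the similarity. The same function
gives their necessary conditions for regularity of the critical points
$0$ and $\infty$. We also verify their two $J$-nonnegative examples
with the singular critical point zero by direct calculation.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $q,r\in L^1_{loc}(\R)$ be real functions with $xr(x)>0$ a.e.
The equation
\begin{equation}\label{eq}
-y''(x)+q(x)y(x)=\lambda\, r(x)y(x),\qquad x\in\R,
\end{equation}
gives rise to the non-self-adjoint operator
\[
A=\frac1r\Bigl(-\frac{d^2}{dx^2}+q\Bigr)
\]
in the Hilbert space $\HH=L^2(\R,|r|dx)$. One calls $A$ \emph{similar
to a self-adjoint operator} if $SAS^{-1}$, with domain $S\dom(A)$, is
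self-adjoint for some bounded and boundedly invertible operator $S$.

Let $M_\pm$ be the Weyl--Titchmarsh coefficients of \eqref{eq} on the
two half-lines. The main theorem of Karabash and Kostenko
\cite[Theorem 3.1]{KK} says that similarity forces the functions
\begin{equation}\label{ratios}
\frac{\im M_+(\lambda)}{M_+(\lambda)-M_-(\lambda)},\qquad
\frac{\im M_-(\lambda)}{M_+(\lambda)-M_-(\lambda)}
\end{equation}
to be well defined and bounded on $\CC\setminus\R$. For $r=\sgn x$, the
corresponding statement about boundary values on $\R$ is due to
Karabash and Malamud \cite{KM}. The theorem led in \cite{KK} to the
first $J$-nonnegative Sturm--Liouville operators with the singular
critical point $0$. Kostenko \cite{K13} later showed that the condition
is also sufficient when $A$ is $J$-nonnegative and $q$, $|r|$ are even.
Further sufficiency results are given in \cite{KKM,CDT}.

The proof in \cite{KK} sets up a boundary triplet and computes the
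resolvent of $A$ from a Krein-type formula. It then compares this
resolvent with that of a decoupled self-adjoint operator and expresses
the norms of the Weyl solutions through $M_\pm$. The later treatments
known to us either quote the result \cite{KKM,K13,K14,CDT} or note that
the same proof works for abstract couplings \cite[Section 5]{CD}.

None of these steps is needed. We glue three Weyl solutions into a
function $f\in\dom(A)$ and use only that $(SAf,Sf)$ is real. The whole
argument, given in Subsection \ref{ss:proof}, consists of checking two
matching conditions at $x=0$ and expanding this scalar product.

The ingredients have precedents. The expansion is the one in von
Neumann's theory of symmetric extensions, applied here in the scalar
product $(S\,\cdot,S\,\cdot)$. Combinations of Weyl solutions at
$\lambda$ and $\ol\lambda$ were used by Evans and Zettl \cite{EZ} for
Everitt's integral inequality. Kostenko \cite[Section 4]{K14} matched
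such combinations at the turning point to study Volkmer's inequality.
Finally, $(A-\lambda)f$ is a multiple of one of the vectors that are
substituted into the resolvent formula in \cite{KK}.

Section \ref{s:prelim} fixes the definitions. The results are stated in
Section \ref{s:main} and proved in Section \ref{s:proofs}. Section
\ref{s:ex} treats the two $J$-nonnegative examples of \cite{KK} without
Krein strings or the Gelfand--Levitan equation. No result of \cite{KK}
is used in the proofs.

\textbf{Notation:} $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar
product and the norm of $\HH$. The spectrum and the resolvent set of an
operator $T$ are $\sigma(T)$ and $\rho(T)$. We write
$\R_\pm=\{x:\pm x\ge0\}$ and $\CC_+=\{\lambda:\im\lambda>0\}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Differential operators.}

The operator $A$ acts by $Af=(-f''+qf)/r$ on the maximal domain
\[
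\dom(A)=\{f\in\HH:\ f,f'\in AC_{loc}(\R),\ (-f''+qf)/r\in\HH\}.
\]
Let $J$ be multiplication by $\sgn x$, and put $L=JA$. As in \cite{KK},
we assume throughout that the expression $|r|^{-1}(-d^2/dx^2+q)$ is in
the limit point case at $\pm\infty$, that is, $L=L^*$. The operator $A$
is then called \emph{$J$-self-adjoint}. It is \emph{$J$-nonnegative} if
also $L\ge0$.

\subsection{Weyl--Titchmarsh coefficients.}

Let $\lambda\in\CC\setminus\R$. By classical Weyl theory (see, e.g.,
\cite[Chapter 9]{T}), there is a unique number $M_\pm=M_\pm(\lambda)$
such that the solution $\psi_\pm=\psi_\pm(\cdot,\lambda)$ of \eqref{eq}
on $\R_\pm$ with
\begin{equation}\label{data}
\psi_\pm(\pm0)=-M_\pm,\qquad \psi_\pm'(\pm0)=1
\end{equation}
belongs to $L^2(\R_\pm,|r|dx)$. Moreover,
\begin{equation}\label{sign}
\im M_+(\lambda)/\im\lambda>0,\qquad \im M_-(\lambda)/\im\lambda>0.
\end{equation}
This is the normalization of \cite{KK}. We extend $\psi_\pm$ by zero to
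the other half-line, so that $\psi_+$ and $\psi_-$ are nonzero
orthogonal vectors in $\HH$. Since $q$ and $r$ are real,
$\ol{\psi_\pm}$ solves \eqref{eq} on $\R_\pm$ with $\ol\lambda$ in place
of $\lambda$. In particular, $M_\pm(\ol\lambda)=\ol{M_\pm(\lambda)}$.

\subsection{Spectral functions of $J$-nonnegative operators.}

This subsection is needed only for the applications to critical points.

Let $A$ be $J$-nonnegative. Then $\sigma(A)\subset\R$ (cf.\ \cite{CL}).
Indeed, let $\lambda\notin\R$. If $Ay=\lambda y$, then
$(Ly,y)=\lambda(Jy,y)$ forces $(Ly,y)=0$, whence $Ly=0$ and $y=0$. Thus
$M_+\ne M_-$, for otherwise $\psi_++\psi_-$ would be an eigenfunction.
Given $g\in\HH$, the self-adjoint Neumann problems on $\R_\pm$ provide
square integrable solutions of $(-y''+qy)/r-\lambda y=g$ on each
half-line. Since $M_+\ne M_-$, adding multiples of $\psi_\pm$ makes
their values and derivatives agree at $0$. So the closed operator
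$A-\lambda$ is bijective.

Consequently $A$ has a spectral function $E$ in the sense of Langer
\cite{L}, with no critical points other than $0$ and $\infty$. A
critical point is \emph{singular} if $E$ is unbounded in every
neighborhood of it, and \emph{regular} otherwise. The following facts
are standard (see \cite[Theorems II.3.1 and II.5.7]{L} and
\cite[Section 2.1]{CDT}).

\begin{proposition}[\cite{L}]\label{p:langer}
Let $A$ be $J$-nonnegative and $b>0$. The bounded projection
$E([-b,b])$ decomposes $A$ into a direct sum $A_0\dotplus A_\infty$,
where $A_0$ is bounded, $\sigma(A_0)\subset[-b,b]$, and
$\sigma(A_\infty)\subset\R\setminus(-b,b)$. Moreover:
\begin{description}
\item[(i)] if $\infty$ is not a singular critical point of $A$, then
$A_\infty$ is similar to a self-adjoint operator;
\item[(ii)] if $0$ is not a singular critical point of $A$ and
$\ker A=\ker A^2$, then $A_0$ is similar to a self-adjoint operator.
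\end{description}
\end{proposition}

\section{Main results}\label{s:main}

\subsection{Necessary similarity condition.}

The following is \cite[Theorem 3.1]{KK}, with an explicit constant.
The operator $A$ need not be $J$-nonnegative.

\begin{theorem}\label{t:main}
Let $A$ be similar to a self-adjoint operator $SAS^{-1}$, and put
$\kappa=\|S\|\,\|S^{-1}\|$. Then, at every $\lambda\in\CC\setminus\R$,
\begin{equation}\label{main}
0<|\im M_+|+|\im M_-|\le\bigl|M_--\ol{M_+}\bigr|\le\kappa\,|M_+-M_-|.
\end{equation}
In particular, the functions \eqref{ratios} are well defined on
$\CC\setminus\R$ and do not exceed $\kappa$ in modulus.
\end{theorem}

The proof in \cite{KK} shows that linear growth of the resolvent is
already enough to bound \eqref{ratios}. Our argument gives this too.

\begin{proposition}\label{p:point}
Whether or not $A$ is similar to a self-adjoint operator, \eqref{main}
holds at each $\lambda\in\rho(A)\setminus\R$ with $\kappa$ replaced by
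$1+2|\im\lambda|\,\|(A-\lambda)^{-1}\|$.
\end{proposition}

\subsection{Applications to $J$-nonnegative operators.}

\begin{theorem}[{\cite[Theorem 3.2]{KK}}]\label{t:local}
Let $A$ be $J$-nonnegative and $R>0$.
\begin{description}
\item[(i)] If $\infty$ is not a singular critical point, then the
functions \eqref{ratios} are bounded for $\lambda\in\CC_+$,
$|\lambda|>R$.
\item[(ii)] If $0$ is not a singular critical point and
$\ker A=\ker A^2$, then they are bounded for $\lambda\in\CC_+$,
$|\lambda|<R$.
\end{description}
\end{theorem}

\begin{corollary}\label{c:even}
Let $A$ be $J$-nonnegative, with $q$ even, $r$ odd, and
$\ker A=\ker A^2$. If $\im M_+(i\ep)/\re M_+(i\ep)$ is unbounded as
$\ep\to+0$, then $0$ is a singular critical point of $A$, and $A$ is
not similar to a self-adjoint operator.
\end{corollary}

\begin{proof}
By symmetry, $\psi_-(x,\lambda)=-\psi_+(-x,-\lambda)$. Hence
$M_-(i\ep)=-\ol{M_+(i\ep)}$, and the denominator in \eqref{ratios} at
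$\lambda=i\ep$ is $2\re M_+(i\ep)$. Apply Theorems \ref{t:local}(ii)
and \ref{t:main}.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{The similarity condition.}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $\lambda\in\CC\setminus\R$. The first two inequalities in
\eqref{main} follow from \eqref{sign}, since
$\im(M_--\ol{M_+})=\im M_++\im M_-$. For the third, put $f=u+v$, where
\[
u=(M_--\ol{M_+})\,\psi_++(M_+-\ol{M_+})\,\psi_-,\qquad
v=(M_+-M_-)\,\ol{\psi_+}.
\]
By \eqref{data},
\begin{align*}
f'(+0)&=(M_--\ol{M_+})+(M_+-M_-)=M_+-\ol{M_+}=f'(-0),\\
-f(+0)&=(M_--\ol{M_+})M_++(M_+-M_-)\ol{M_+}\\
&=(M_+-\ol{M_+})M_-=-f(-0).
\end{align*}
Therefore
\begin{equation}\label{Af}
f\in\dom(A),\qquad Af=\lambda u+\ol\lambda v.
\end{equation}
Since $SAS^{-1}$ is symmetric, the number
\[
(SAf,Sf)=\lambda\|Su\|^2+\ol\lambda\|Sv\|^2
+2\re\bigl(\lambda\,(Su,Sv)\bigr)
\]
is real. Hence $\|Su\|=\|Sv\|$, and so $\|u\|\le\kappa\|v\|$. As
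$\psi_+\perp\psi_-$,
\begin{equation}\label{last}
\bigl|M_--\ol{M_+}\bigr|\,\|\psi_+\|\le\|u\|\le\kappa\|v\|
=\kappa\,|M_+-M_-|\,\|\psi_+\|.
\end{equation}
Divide by $\|\psi_+\|$.
\end{proof}

\subsection{The local conditions.}

\begin{proof}[Proof of Proposition \ref{p:point}]
Similarity was not used to obtain \eqref{Af}, which gives
$(A-\lambda)f=(\ol\lambda-\lambda)v$. Thus
$u=(\ol\lambda-\lambda)(A-\lambda)^{-1}v-v$, and \eqref{last} holds with
the stated constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By Proposition \ref{p:point}, it suffices to bound
$|\im\lambda|\,\|(A-\lambda)^{-1}\|$ on the set in question. As in
\cite{KK}, we do this for the summands $A_0$ and $A_\infty$ of
Proposition \ref{p:langer}. A summand similar to a self-adjoint
operator satisfies such a bound on all of $\CC_+$, so only the other
summand needs attention.

In case (i) take $b=R/2$. Then $A_0$ is bounded with spectrum in
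$[-R/2,R/2]$, so $|\lambda|\,\|(A_0-\lambda)^{-1}\|$ is bounded for
$|\lambda|\ge R$. In case (ii) take $b=2R$. Then the disc
$|\lambda|\le R$ is a compact subset of $\rho(A_\infty)$, so the
resolvent of $A_\infty$ is bounded on it.
\end{proof}

\section{Operators with the singular critical point zero}\label{s:ex}

\begin{theorem}[{cf.\ \cite[Theorems 5.1 and 6.2]{KK}}]\label{t:ex}
Let $q$ and $r$ be given by either
\begin{description}
\item[(a)] $q=0$, \ $r=(\sgn x)(3|x|+1)^{-4/3}$, \ or
\item[(b)] $q=6t(t^3-4)/(t^3+2)^2$ with $t=1+|x|$, \ $r=\sgn x$.
\end{description}
Then $A$ is $J$-self-adjoint and $J$-nonnegative. The point $0$ is a
simple eigenvalue and a singular critical point of $A$, and $A$ is not
similar to a self-adjoint operator.
\end{theorem}

\begin{proof}
\textbf{1.} Put $\phi=1$ in case (a) and $\phi=3t/(t^3+2)$ in case (b).
Then $\phi'(\pm0)=0$, $\phi''=q\phi$, $\phi>0$, and $\phi\in\HH$. The
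second solution $\phi\int_0^x\phi^{-2}$ grows like $x$ in case (a) and
like $x^3$ in case (b), so it is not in $L^2(\R_\pm,|r|dx)$. Thus both
ends are limit point and $\ker A=\CC\phi$. The compactly supported
$y\in\dom(L)$ form a core for $L$, and for them
$(Ly,y)=\int_\R\phi^2|(y/\phi)'|^2dx$. Hence $L\ge0$.

\textbf{2.} Suppose that $Ag=\phi$; we may take $g$ real. Then
$(\phi^2(g/\phi)')'=-r\phi^2$, so
\[
(g/\phi)'=\phi^{-2}\Bigl(C+\int_x^\infty r\phi^2\Bigr),\qquad x>0,
\]
with a constant $C$. The integral equals $(3x+1)^{-1/3}$ in case (a)
and $3/(t^3+2)$ in case (b). Whether or not $C=0$, there is $c>0$ such
that, for large $x$, we have $|g|\ge cx^{2/3}$ in case (a) and
$|g|\ge c$ in case (b). This contradicts $g\in\HH$. So
$\ker A^2=\ker A$, and the eigenvalue $0$ is simple.

\textbf{3.} Let $\lambda\notin\R$, let $k=\sqrt{-\lambda}$ with
$\re k>0$, and let $x\ge0$. We exhibit a solution
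$y\in L^2(\R_+,r\,dx)$ of \eqref{eq} and use $M_+=-y(0)/y'(0)$.

In case (a) put $\xi=(3x+1)^{1/3}$ and $y=(1+k\xi)e^{-k\xi}$. Then
$y'=-k^2\xi^{-1}e^{-k\xi}$ and $y''=k^2\xi^{-4}y=-\lambda ry$. Hence
\[
M_+=\frac1{k^2}+\frac1k .
\]

In case (b) put $w=3t^2/(t^3+2)$. Then $q=-2w'$ and $w'+w^2=2\phi$, so
$w''-2\phi'=qw$. The function $y=(k^2+kw+\phi)e^{-kx}$ therefore
satisfies
\[
y''-k^2y=\bigl(-2w'k^2+(w''-2\phi')k+\phi''\bigr)e^{-kx}=qy.
\]
Since $y(0)=k^2+k+1$ and $y'(0)=-k^2(k+1)$, we get
\[
M_+=\frac1{k^2}+\frac1{k+1}.
\]

In both cases $\ep M_+(i\ep)\to i$ as $\ep\to+0$, and Corollary
\ref{c:even} applies.
\end{proof}

\begin{remark}
The coefficient $M_+$ in case (b) is the one prescribed in
\cite[Section 6.2]{KK}. By the Borg--Marchenko uniqueness theorem, $q$
is the potential defined there through the Gelfand--Levitan equation.
Its closed form comes from the double commutation method \cite{GT}.
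Another explicit potential is given in \cite[Section 5]{KKM}. Karabash
\cite[Section 5]{Kar} gave a different short argument for examples of
this kind, based on the relation $(J\phi,\phi)=0$.
\end{remark}

\end{document}
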